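\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{\bf Cantor families of periodic solutions, and their generic absence, for nonlinear wave equations in three-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
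We study the Lyapunov center theorem for the equation $\rho(x)u_{tt}-\Delta u+u^3=0$ with Dirichlet conditions in an arbitrary bounded Lipschitz domain of $\R^3$. Every smooth density can be approximated in a H\"older norm by densities for which the non-resonant normal modes continue to smooth time-periodic solutions, for a Cantor-like set of frequencies of density one. The Nash--Moser proof needs no symmetry, no separation of eigenvalues and no localization of eigenfunctions. For a generic density in the Kato class the opposite happens. The spectrum is discrete and every mode is non-resonant, but there is no periodic, quasi-periodic or almost periodic solution except $0$, at any amplitude. In time average, every solution transfers all its energy to arbitrarily high modes.
\\[2mm]
2020 AMS subject classification: 35L71, 35B10, 37K55, 35B40.

\section{Introduction and main results}

This paper is about the free vibrations of an inhomogeneous body,
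\begin{equation}\label{eq}
\begin{cases}\rho(x)u_{tt}-\Delta u+u^3=0, & x\in\Om,\\ u=0, & x\in\partial\Om .\end{cases}
\end{equation}
Here $\Om\subset\R^3$ is any bounded connected open set with Lipschitz boundary. The density is bounded below, and a rescaling of time makes $\rho\ge1$. The energy
$$
\mathcal E=\int_\Om\frac{\rho u_t^2+|\nabla u|^2}{2}+\frac{u^4}4
$$
has a strict minimum at $0$. The normal modes are $\cos(\mu_jt)\phi_j(x)$, where
$$
-\Delta\phi_j=\mu_j^2\rho\,\phi_j,\qquad \phi_j\in H^1_0(\Om),\qquad \int_\Om\rho\,\phi_j\phi_k=\delta_{jk},\qquad 0<\mu_1\le\mu_2\le\dots
$$

In finite dimension a non-resonant mode always continues to a family of periodic orbits, by Lyapunov's center theorem. Weinstein \cite{We} and Moser \cite{Mo} showed that near a non-degenerate minimum of the energy periodic orbits exist whatever the resonances. Two obstacles stand in the way of such results for (\ref{eq}).
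\begin{itemize}
\item[($i$)] There are {\it small denominators} $\mu_j^2-\om^2l^2$, $l\in\Z$.
\item[($ii$)] They are {\it not separated}. By Weyl's law, the time harmonic $l$ alone produces on average about $l$ denominators of size less than one. In a general domain very little is known about how the nonlinearity couples the corresponding eigenfunctions.
\end{itemize}

On an interval only ($i$) occurs. It was overcome by Kuksin \cite{Ku}, Wayne \cite{Wa} and Craig--Wayne \cite{CW}. Berti and Bolle \cite{BB} treated completely resonant equations with coefficients of finite regularity. They expand in Fourier series in time only, and include the time average of the potential in the diagonal part of the linearized operator. This approach was applied to forced inhomogeneous strings in \cite{BaB}, and it is our starting point.

In higher dimension, periodic solutions were found on tori by Bourgain \cite{Bo} and Berti--Bolle \cite{BB2}, on Zoll manifolds in \cite{BBP}, and on compact Lie groups and homogeneous spaces in \cite{BP}. These proofs resolve ($ii$) through the special structure of the spectrum and of the products of eigenfunctions. General geometries are allowed in \cite{Ba}, for the nonlocal Kirchhoff nonlinearity, and in the linear theory of \cite{CKW}. We know of no existence theorem for a local equation like (\ref{eq}) in a three-dimensional domain of general shape.

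In the other direction, Sigal \cite{Si} and Soffer--Weinstein \cite{SW} showed that periodic solutions in $\R^3$ are destroyed by resonance with the continuous spectrum. A bounded body has no continuous spectrum. Haraux \cite[Problem 3.1]{Ha} asked, for the homogeneous cubic string, whether solutions can nevertheless converge weakly to zero, and whether higher norms stay bounded.

We show that both behaviours occur in every three-dimensional domain, each for a dense set of media.

\begin{definition}
The $j$-th mode is {\it non-resonant up to order $l_*$} if $\mu_j$ is simple and $l\mu_j\ne\mu_k$ for all $k$ and all integers $2\le l\le l_*$. It is {\it non-resonant} if this holds for every $l_*$.
\end{definition}

\begin{definition}
The $j$-th mode {\it carries a Cantor family} if there is a set $\mathcal C\subset(\mu_j,\infty)$ with
$$
\lim_{\eta\to0^+}\eta^{-1}\meas\big(\mathcal C\cap(\mu_j,\mu_j+\eta)\big)=1
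$$
such that, for every $\om\in\mathcal C$, equation (\ref{eq}) has a solution $u\in C^\infty(\R;H^1_0\cap L^\infty)$ of minimal period $2\pi/\om$ satisfying
\begin{equation}\label{delta}
\sup_t\|u(t)-\delta\cos(\om t)\phi_j\|_{L^\infty}=O(\delta^3),\qquad \delta^2:=\frac{4(\om^2-\mu_j^2)}{3\int_\Om\phi_j^4}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm1}
There is an absolute constant $\alpha>0$ with the following property. For every $\rho_0\in C^\infty(\overline\Om)$ with $\rho_0\ge1$, every $n$ and every $\eta>0$, there is a density $\rho\ge1$ with $\|\rho-\rho_0\|_{C^\alpha}<\eta$ such that
\begin{itemize}
\item[$(i)$] each of the first $n$ modes of (\ref{eq}) carries a Cantor family;
\item[$(ii)$] every non-resonant mode carries a Cantor family.
\end{itemize}
\end{theorem}

For the second result let $\cK$ be the Kato class (see \cite{AS}), that is, the closure of $C^\infty(\overline\Om)$ for the norm
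$$
\|\sigma\|_\cK:=\sup_{x\in\R^3}\int_\Om\frac{|\sigma(y)|}{4\pi|x-y|}\,dy .
$$
One has $L^p\subset\cK\subset L^1$ for $p>3/2$, and the Schur test gives
\begin{equation}\label{kato}
\int_\Om|\sigma|v^2\le\|\sigma\|_\cK\int_\Om|\nabla v|^2\qquad\forall v\in H^1_0(\Om).
\end{equation}
The set $\cR:=\{\rho\in\cK:\rho\ge1\}$ is a complete metric space, and its smooth elements are dense. For $\rho\in\cR$ the embedding $H^1_0\subset L^2(\rho\,dx)$ is compact, by (\ref{kato}). So the spectrum is discrete and all solutions of the linear equation are almost periodic. The map $u\mapsto u^3/\rho$ is locally Lipschitz from $H^1_0$ to $L^2(\rho\,dx)$. Hence (\ref{eq}) defines a global flow on $H^1_0\times L^2(\rho\,dx)$ which conserves $\mathcal E$. We denote the energy of the $j$-th mode by
$$
\mathcal E_j:=\tfrac12(\dot y_j^2+\mu_j^2y_j^2),\qquad y_j:=\int_\Om\rho\,u\,\phi_j .
$$

\begin{theorem}\label{thm2}
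For every $\rho$ in a dense $G_\delta$ subset of $\cR$, all the modes are non-resonant and the following holds.
\begin{itemize}
\item[$(i)$] Every finite energy solution of (\ref{eq}) satisfies, for every $n$,
$$
\lim_{T\to\infty}\frac1T\int_0^T\|u(t)\|_{L^2}^2\,dt=0,\qquad \lim_{T\to\infty}\frac1T\int_0^T\sum_{j>n}\mathcal E_j(t)\,dt=\mathcal E .
$$
\item[$(ii)$] No nonzero solution has a relatively compact forward orbit in the energy space. In particular $0$ is the only periodic, quasi-periodic or almost periodic solution. For every nonzero solution and every $s>0$, the time averages of $\sum_j\mu_j^{2s}\mathcal E_j$ tend to $+\infty$.
\item[$(iii)$] The Dirac mass at $0$ is the only invariant probability measure on the energy space.
\end{itemize}
\end{theorem}

Thus the theorems of Lyapunov and Weinstein have no unconditional extension to wave equations in bounded three-dimensional bodies. This is so even if a set of frequencies is excluded, and even if the nonlinearity is just $u^3$.

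Theorem \ref{thm1} follows from a criterion which only counts eigenvalues. We fix once and for all
$$
\kappa:=1/100,\qquad M:=2000,\qquad q:=4M .
$$
A number $N$ is {\it sparse} if $[N,N+N^{1-\kappa}]$ contains at most $N^{2+\kappa}$ of the $\mu_j$, counted with multiplicity. We assume
\begin{itemize}
\item[{\bf (S)}] There is $N_0\ge2$ such that, with $N_{k+1}:=N_k^M$, the numbers $4^iN_k$ are sparse for all $k\ge0$ and $0\le i<q$.
\end{itemize}

\begin{theorem}\label{thm3}
For all $j$ and $\rho_+$ there is $l_*=l_*(\Om,\rho_+,j)$ with the following property. If a measurable density $1\le\rho\le\rho_+$ satisfies {\bf (S)}, and its $j$-th mode is non-resonant up to order $l_*$, then this mode carries a Cantor family.
\end{theorem}

\begin{remark}
($i$) We do not decide the case $\rho\equiv1$ in a general domain, nor that of any given smooth density. The densities of Theorem \ref{thm1} are specially constructed. A generic element of $\cR$ is unbounded, and the proof of Theorem \ref{thm2} uses densities with very high peaks. Haraux's problem for the homogeneous string is not settled here.

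($ii$) The proof of Theorem \ref{thm2} also says something about smooth media. Given $E$ and $\eta>0$, there is a smooth density for which every periodic solution of energy at most $E$ has mean square less than $\eta$.
\end{remark}

\noindent{\large\bf Sketch of the proof.}
A truncated equation provides an accurate approximate solution (section \ref{s2}), which we correct by a Nash--Moser iteration (section \ref{s3}). The main point is the linearized problem (section \ref{s4}). An $L^2$ bound for its inverse comes from the monotonicity of the eigenvalues in $\om$, a standard device. In place of a multiscale analysis in the style of \cite{FS}, we find in each sparse window one {\it barrier}. This is a block of consecutive harmonics across which solutions decay exponentially.

Even in a sparse window there are many small denominators. However, two given eigenfunctions can resonate with two nearby harmonics only for a very small set of $\om$. Together with Parseval's identity, this shows that resonant eigenfunctions are weakly coupled for most harmonics.

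In section \ref{s5} we fill most of $\Om$ with small cubes of low contrast crystals having a common spectral gap. The eigenvalues left in the gap come from the interfaces and from $\partial\Om$. These are two-dimensional, so the window is sparse. The crystals are separable, with thin one-dimensional spectra. This idea is due to Damanik, Fillman and Gorodetski \cite{DFG}, after \cite{Av,DFL}. We need a quantitative version of it, which is proved in the Appendix.

For Theorem \ref{thm2} (section \ref{s6}) we add to the medium many tiny heavy inclusions, tuned to closely spaced high frequencies. For a very long time they act as a continuum of oscillators, the classical conservative model of friction (see \cite{FiS}). Since the energy is finite, the field must lose its high time frequencies. But a nonzero solution of a cubic equation cannot have bounded time spectrum. This last argument is a form of the Titchmarsh method of Komech and Komech \cite{KK}. Our test functions are modelled on those of Cioranescu--Murat \cite{CM}, and the category argument is in the spirit of Simon \cite{Sim}.
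\\[2mm]
{\bf Notations:} $C$ and $c$ are positive constants which may change from line to line. In sections \ref{s2}--\ref{s4} they may depend on $\Om,\rho,j$, but not on $\e$, $N$ or the step of the iteration. A holomorphic function of $\om$ is called {\it real} if it is real for real $\om$.

\section{Solution of the truncated equation}\label{s2}

In sections \ref{s2}--\ref{s4} we prove Theorem \ref{thm3}. We write $\mu:=\mu_j$ and $\phi:=\phi_j$ for the chosen mode, and then use $j$ as a free index. Let $a:=1/\rho$. The operator $A:=-a\Delta$ is selfadjoint in $H:=L^2(\rho\,dx)$. Comparison with a cube and with the Newtonian potential gives
\begin{equation}\label{basic}
\#\{j:\mu_j\le N\}\le CN^3,\qquad \|A^{-1}g\|_{L^\infty}\le C\|g\|_H,
\end{equation}
with $C=C(\Om,\rho_+)$. After normalizing the period we must solve
$$
F(\om,u):=\om^2u_{tt}+Au+au^3=0 .
$$
We work in the Banach algebra of functions even in time,
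$$
u=\sum_{l\in\Z}e^{ilt}u_l(x),\qquad u_l=u_{-l},\qquad |u|:=\sum_l\|u_l\|_{L^\infty}<\infty .
$$
We also use the norm $\|u\|^2:=\sum_l\|u_l\|_H^2$. A finite sum is called a {\it polynomial}, and its degree is the largest $|l|$ that occurs. It is {\it admissible} if $u_l\in D(A)$ and $Au_l\in L^\infty$ for all $l$. The projector onto the harmonics $|l|\le L$ is denoted by $P_L$. Set
$$
V^*:=\frac{8\mu}{\int\phi^4}\,a\phi^2\cos^2t .
$$
By (\ref{basic}), $\|\phi\|_{L^\infty}\le C\mu^2$. Moreover $\int\phi^4\ge(\rho_+^2|\Om|)^{-1}$, and $\mu$ is bounded above and below in terms of $\Om$, $\rho_+$ and the index of the mode. So there is an integer $l_0\ge3$, depending only on these data, such that $\mu l_0^2\ge|V^*|+3$. We take
$$
l_*:=\max\{l_0,\,200M/\kappa\}.
$$

\begin{lemma}\label{l:approx}
{\bf (Approximate solution)}
There is a real holomorphic function $v(\om)$, defined near $\mu$, with values in the admissible polynomials of degree at most $l_*$, such that $v(\mu)=\phi\cos t$ and $u^0:=\delta v$ satisfies
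$$
|F(\om,u^0)|\le C|\delta|^{l_*+1}.
$$
Here $\delta$ is given by (\ref{delta}). The function $V^0:=3a(u^0)^2$ is holomorphic near $\mu$, and
\begin{equation}\label{V0}
V^0=(\om-\mu)V^*+O(|\om-\mu|^2).
\end{equation}
\end{lemma}

\begin{proof}
We solve $P_{l_*}F=0$ by a Lyapunov--Schmidt reduction. Put $u=s(\phi\cos t+w)$, with $w$ of degree at most $l_*$ and orthogonal to $\phi\cos t$. By non-resonance and (\ref{basic}), the operator $\mu^2\partial_t^2+A$ has an inverse on such polynomials which is bounded for $|\cdot|$. The implicit function theorem solves the range equation and gives $w=O(s^2)$, holomorphic in $(\om,s^2)$. The bifurcation equation is
$$
\om^2-\mu^2=\tfrac34s^2\int\phi^4+O(s^4).
$$
It gives $s^2=\delta^2(1+O(\delta^2))$ as a holomorphic function of $\om$.

By induction in the range equation, the coefficient of $s^n$ in $u$ has degree at most $n$. Hence $F=(1-P_{l_*})au^3=O(s^{l_*+1})$. Formula (\ref{V0}) follows from the definition of $\delta$.
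\end{proof}

\section{Solution of the full equation}\label{s3}

Fix a small $\e>0$ and let $I:=[\mu+\e,\mu+2\e]$. For a potential $V(\om)$ we write
$$
\cL(\om):=\om^2\partial_t^2+A+V(\om).
$$
The iteration rests on the following property, proved in section \ref{s4}.

\begin{itemize}
\item[{\bf (P)}] {\bf (Approximate inverse)} Let $N\ge\e^{-1}$ be sparse and let $J\subset I$ be an interval. Let $V(\om)$ be real and holomorphic in the complex $N^{-1}$-neighborhood of $J$, with values in the polynomials of degree at most $N^\kappa$, and assume that there
\begin{equation}\label{close}
|V-V^0|+|\partial_\om(V-V^0)|\le\e^2 .
\end{equation}
Then, for every $\om_0\in J$ outside a set of measure at most $CN^{-2\kappa}$, there is a real holomorphic family of linear operators $G(\om)$, $|\om-\om_0|<N^{-8}$, with the following properties. If $r$ is a polynomial of degree at most $0.9N/\mu$, then $Gr$ is an admissible polynomial of degree at most $1.2N/\mu$, and
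$$
|Gr|\le N^9|r|,\qquad |\cL Gr-r|\le\exp(-N^{\kappa/2})\,|r| .
$$
\end{itemize}

\subsection{The Nash--Moser scheme}

Let $k_0$ be the first index with $N_{k_0}\ge\e^{-2/\kappa}$. For small $\e$ we have $N_{k_0}\le\e^{-2M/\kappa}$. Put $p_k:=50\cdot2^{k-k_0}$, and note that $p_k\le C\log N_k$.

\begin{proposition}\label{p:ind}
{\bf (Induction)}
Let $\e$ be small. For each $k\ge k_0$ there is a set $\mathcal C_k\subset I$ which is a finite union of closed intervals $J$, with disjoint interiors and length at least $N_k^{-\kappa/2}$. For each $J$ there is a real holomorphic function $u_k(\om)$ on the complex $N_k^{-1}$-neighborhood of $J$, with values in the admissible polynomials of degree at most $N_k^\kappa/2$. We have $\mathcal C_{k_0}=I$, $u_{k_0}=u^0$, and:
\begin{itemize}
\item[$(a)$] $|F(\om,u_k)|\le N_k^{-p_k}$;
\item[$(b)$] each interval of $\mathcal C_{k+1}$ lies in an interval of $\mathcal C_k$, and on the domain of $u_{k+1}$
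$$
|u_{k+1}-u_k|+|\partial_\om(u_{k+1}-u_k)|\le N_k^{-p_k/2};
$$
\item[$(c)$] $\meas(\mathcal C_k\setminus\mathcal C_{k+1})\le N_k^{-\kappa}\e$.
\end{itemize}
\end{proposition}

\begin{proof}
For $k=k_0$, $(a)$ follows from Lemma \ref{l:approx} and the choice of $l_*$. Suppose that step $k$ has been reached. Fix one of its intervals $J$, and write $N,p,u$ for $N_k,p_k,u_k$.

The potential $V:=3au^2$ satisfies (\ref{close}), by $(b)$ for the previous steps. We apply (P) to this same $V$ at each of the $q$ sparse numbers $4^iN$. The union $\mathcal B$ of the exceptional sets has measure at most $CN^{-2\kappa}\le N^{-\kappa}|J|$.

Divide $J$ into equal intervals $J'$ of length between $N^{-10}$ and $2N^{-10}$. Discard those contained in $\mathcal B$. This gives $(c)$, and the new intervals are long enough because $N^{-10}=N_{k+1}^{-\kappa/2}$. In a remaining interval $J'$ choose $\om_0\notin\mathcal B$. On the disc $|\om-\om_0|<(4^qN)^{-8}$ we have operators $G_0,\dots,G_{q-1}$, of norm at most $N^{10}$. Define
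$$
w_0:=0,\qquad r_i:=F(\om,u+w_i),\qquad w_{i+1}:=w_i-G_ir_i .
$$
This makes sense. Indeed $r_0$ has degree at most $0.9N/\mu$. If $r_i$ has degree at most $0.9\cdot4^iN/\mu$, then $w_{i+1}$ has degree at most $1.2\cdot4^iN/\mu$, and $r_{i+1}$ has degree at most $0.9\cdot4^{i+1}N/\mu$. We have
$$
r_{i+1}=(r_i-\cL G_ir_i)+a\big[(u+w_{i+1})^3-(u+w_i)^3-3u^2(w_{i+1}-w_i)\big].
$$
The bracket is bounded by $C(|w_i|+|w_{i+1}|)\,|w_{i+1}-w_i|$. By induction on $i$ we get $|w_i|\le2N^{10-p}$ and
$$
|r_{i+1}|\le\big(\exp(-N^{\kappa/2})+CN^{20-p}\big)|r_i|\le N^{-p/2}|r_i| .
$$
Set $u_{k+1}:=u+w_q$. Then $|r_q|\le N^{-qp/2}=N_{k+1}^{-2p}$, which is $(a)$. The degree of $u_{k+1}$ is at most $CN\le N_{k+1}^\kappa/2$. The $N_{k+1}^{-1}$-neighborhood of $J'$ lies in the disc of half the radius, so Cauchy's estimate gives $(b)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm3}.}
By $(c)$, the set $\bigcap_k\mathcal C_k$ has measure at least $(1-2\e^2)\e$. Let $\om$ belong to it, and not be one of the countably many endpoints. The increment $u_{k+1}-u_k$ has degree at most $CN_k$, and $p_k\to\infty$. So $u_k$ converges, with all its time derivatives, in the norm $|\cdot|$. The same is true of
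$$
Au_k=F(\om,u_k)-\om^2\partial_t^2u_k-au_k^3 .
$$
The limit $u$ solves $F(\om,u)=0$, and $|u-u^0|\le\e^2$. Hence $u(\om t,x)$ solves (\ref{eq}) and satisfies (\ref{delta}). Its first harmonic does not vanish, so its minimal period is $2\pi/\om$. Taking the union over $\e=2^{-m}$ we obtain a set of frequencies of density one. \qed

\section{Analysis of the linearized problem: proof of (P)}\label{s4}

In time Fourier series,
$$
(\cL h)_l=D_lh_l+\sum_{0<|m|\le N^\kappa}V_mh_{l-m},\qquad D_l:=A+V_0-\om^2l^2,
$$
where $V_0$ is the time average of $V$. By (\ref{V0}) and (\ref{close}), $|V|\le C\e\le1/2$ and $|\partial_\om V|\le C$. Let $L:=\lfloor1.2N/\mu\rfloor$, and let $\cL_L:=P_L\cL P_L$ act on even sequences. In Steps 1 and 2, $\om\in J$ is real and operator norms are Hilbert space norms.
\\[3mm]
{\bf Step 1: Inversion of $\cL_L$.}

\begin{lemma}\label{l:weg}
Outside a subset of $J$ of measure at most $C/N$, the operator $\cL_L$ is invertible and $\|\cL_L^{-1}\|\le N^5$.
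\end{lemma}

\begin{proof}
The ordered eigenvalues $E_n(\om)$ of $\cL_L$ are continuous and piecewise analytic. Where $E_n'$ exists, it equals $\langle\partial_\om\cL\,h,h\rangle$ for a unit eigenvector $h$. We claim that $E_n'\le-1$ whenever $|E_n|\le\e^2$.

Write $h=h^*+h'+h''$. Here $h^*$ is the component along $\phi\cos t$, $h'$ is the rest of $P_{l_0}h$, and $h'':=(1-P_{l_0})h$. By non-resonance, $\om^2\partial_t^2+A$ has a bounded inverse on the space of the $h'$. So $\|h'\|\le C\e$.

Next project the eigenvalue equation on $\phi\cos t$. We have $V=(\om-\mu)V^*+O(\e^2)$. The function $V^*\phi\cos t$ has degree $3$, so it is orthogonal to $h''$. Its component along $\phi\cos t$ is $6\mu\,\phi\cos t$. Therefore
$$
\big|\mu^2-\om^2+6\mu(\om-\mu)\big|\,\|h^*\|\le C\e^2,
$$
and $\|h^*\|\le C\e$. Since $\partial_\om V=V^*+O(\e)$, we obtain
$$
E_n'\le-2\mu l_0^2(1-C\e^2)+|V^*|+C\e\le-1 .
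$$
This proves the claim. It follows that $\{\om:|E_n(\om)|\le N^{-5}\}$ is an interval of length at most $2N^{-5}$. By (\ref{basic}) it is empty except for at most $CN^4$ values of $n$.
\end{proof}

\noindent{\bf Step 2: Construction of a barrier.}
\\[2mm]
Put
$$
d:=N^\kappa,\qquad T:=\lceil N^{2\kappa}\rceil,\qquad B:=N^{6\kappa},\qquad R:=N^{14\kappa},\qquad \mathcal W:=[N,N+N^{1-\kappa}].
$$
Let $\chi_l$ be the spectral projector of $A$ on $[\om^2l^2-R,\om^2l^2+R]$. A positive integer $l$ is a {\it site} if $[\om l-1,\om l+1]\subset\mathcal W$. A site is {\it good} if
\begin{equation}\label{good}
\|D_l^{-1}\|\le B\qquad\text{and}\qquad\|\chi_{l+m}V_m\chi_l\|\le R^{-1}\quad\text{for all }0<|m|\le d .
\end{equation}

\begin{lemma}\label{l:sd}
{\bf (Analysis of the small divisors)}
Outside a subset of $J$ of measure at most $CN^{-2\kappa}$, there is a block $\Lambda$ of $T$ consecutive good sites.
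\end{lemma}

\begin{proof}
We estimate the integral over $J$ of the number of bad sites. All the integers $l$ involved lie between $cN$ and $CN$.

Suppose that the first condition fails at $l$. Then one of the ordered eigenvalues $\lambda_j(\om)$ of $A+V_0(\om)$ is within $1/B$ of $\om^2l^2$. Since $|\lambda_j-\mu_j^2|\le1$, we have $\mu_j\in\mathcal W$. The function $\lambda_j$ is $C$-Lipschitz, while $\om^2l^2$ has derivative at least $cN^2$. So each pair $(j,l)$ accounts for a set of measure at most $C/(BN^2)$. As $N$ is sparse, the total contribution is at most
$$
CN^{2+\kappa}\cdot N\cdot B^{-1}N^{-2}=CN^{1-5\kappa}.
$$

For the second condition we use the Hilbert--Schmidt norm. Let
$$
c^m_{jk}:=\sup_{\om\in J}|\langle V_m(\om)\phi_j,\phi_k\rangle_H|^2 .
$$
For any fixed $\om_1\in J$,
$$
c^m_{jk}\le2|\langle V_m(\om_1)\phi_j,\phi_k\rangle_H|^2+2|J|\int_J|\langle\partial_\om V_m\,\phi_j,\phi_k\rangle_H|^2\,d\om .
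$$
By Parseval's identity, $\sum_kc^m_{jk}\le C$ for all $j$ and $m$. The pair $(j,k)$ contributes to $\|\chi_{l+m}V_m\chi_l\|_{HS}^2$ only if
\begin{equation}\label{two}
|\mu_j-\om l|\le R/N,\qquad|\mu_k-\om(l+m)|\le2R/N .
\end{equation}
In particular $\mu_j\in\mathcal W$. Fix $j$, $k$ and $m\neq0$. Subtracting the two relations in (\ref{two}) confines $\om$ to an interval of length $6R/N$ which does not depend on $l$. Since $|l-\mu_j/\om|\le1$, at most $CR$ values of $l$ are then possible. For each of them, the first relation holds on a set of measure at most $CR/N^2$. Hence
$$
\int_J\sum_{l\text{ site}}\|\chi_{l+m}V_m\chi_l\|_{HS}^2\,d\om\le\frac{CR^2}{N^2}\sum_{\mu_j\in\mathcal W}\sum_kc^m_{jk}\le CR^2N^\kappa .
$$
By Chebyshev's inequality, the second condition contributes at most $CdR^4N^\kappa=CN^{58\kappa}$.

Altogether the integral of the number of bad sites is at most $CN^{1-5\kappa}$. There are at least $cN^{1-\kappa}$ consecutive sites. If no $T$ consecutive ones are good, at least $cN^{1-3\kappa}$ are bad. The lemma follows.
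\end{proof}

Let $\cL_\Lambda$ be the restriction of $\cL$ to the harmonics in $\Lambda$. Let $\mathsf W$ be either of the two diagonal operators $\mathrm{diag}(2^{\pm l/d})$.

\begin{lemma}\label{l:bar}
{\bf (Decay across the barrier)}
If all the sites of $\Lambda$ are good, then $\|\mathsf W\cL_\Lambda^{-1}\mathsf W^{-1}\|\le4B$.
\end{lemma}

\begin{proof}
For $l\in\Lambda$,
$$
(1-\chi_l)D_l^{-1}=(1-\chi_l)(A-\om^2l^2)^{-1}(1-V_0D_l^{-1}).
$$
This operator and its adjoint have norm at most $2B/R$. Write
$$
V_m=\chi_{l+m}V_m\chi_l+(1-\chi_{l+m})V_m+\chi_{l+m}V_m(1-\chi_l).
$$
By (\ref{good}) we get $\|D_{l+m}^{-1}V_mD_l^{-1}\|\le5B^2/R$ for distinct $l,l+m\in\Lambda$.

Now $\mathsf W\cL_\Lambda\mathsf W^{-1}=\mathsf D+\mathsf V$, with $\mathsf D:=\mathrm{diag}(D_l)$ and $\mathsf V$ off-diagonal. The conjugation multiplies each entry by at most $2$. Thus
$$
\|\mathsf V\|\le1,\qquad\|\mathsf D^{-1}\mathsf V\mathsf D^{-1}\|\le20\,dB^2/R=20N^{-\kappa}.
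$$
In particular $\|(\mathsf D^{-1}\mathsf V)^2\|\le1/2$. The bound follows from
$$
(\mathsf D+\mathsf V)^{-1}=\big(1-(\mathsf D^{-1}\mathsf V)^2\big)^{-1}\big(\mathsf D^{-1}-\mathsf D^{-1}\mathsf V\mathsf D^{-1}\big).\qedhere
$$
\end{proof}

\noindent{\bf Step 3: Proof of (P) completed.}
\\[2mm]
Let $\om_0$ lie outside the exceptional sets of Lemmas \ref{l:weg} and \ref{l:sd}, and let $\Lambda$ be its barrier. Note that $\Lambda\subset(0.9N/\mu,\,L-2d)$. For complex $\om$ with $|\om-\om_0|<N^{-8}$, the operators $\cL_L$ and $\mathsf W\cL_\Lambda\mathsf W^{-1}$ differ from their values at $\om_0$ by $O(N^{-6})$. Hence, on this disc,
\begin{equation}\label{green}
\|\cL_L^{-1}\|\le2N^5,\qquad\|(\cL_\Lambda^{-1})_{l,l'}\|\le8B\,2^{-|l-l'|/d}.
\end{equation}
We define $Gr:=h:=\cL_L^{-1}r$. For $|l|\le L$ we have
\begin{equation}\label{ell}
Ah_l=\om^2l^2h_l-(Vh)_l+r_l .
\end{equation}
By (\ref{basic}) this gives $\|h_l\|_{L^\infty}\le CN^7|r|$. So $h$ is admissible and $|h|\le N^9|r|$.

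Since $r$ vanishes on $\Lambda$, we have $\cL_\Lambda(1_\Lambda h)=-1_\Lambda V(1-1_\Lambda)h$. The right-hand side is supported within distance $d$ of the ends of $\Lambda$. Let $l^+$ be the midpoint of $\Lambda$. By (\ref{green}),
$$
\|h_l\|_H\le CBd\,2^{-T/(4d)}\|h\|\qquad\text{if }\big||l|-l^+\big|\le d .
$$
Let $1^+$ be the projector on $|l|\ge l^+$. Then $1^+r=0$, so $\cL_L(1^+h)=P_L[V,1^+]h$. The commutator involves only the harmonics just estimated. Using (\ref{green}) again,
$$
\|1^+h\|\le N^C\,2^{-N^\kappa/4}\,|r| .
$$
For $|l|>L-d$ the right-hand side of (\ref{ell}) involves only $1^+h$. So $\|h_l\|_{L^\infty}\le CN^2\|1^+h\|$ for these $l$. They are the only harmonics which enter $\cL h-r=(1-P_L)Vh$. This proves (P). \qed

\section{Construction of the densities: proof of Theorem \ref{thm1}}\label{s5}

In this section constants depend only on $\Om$ and $\rho_+$. Let $\mathcal G:=\{16^i:0\le i<q\}$. The next two lemmas are proved in the Appendix.

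\begin{lemma}\label{l:1d}
{\bf (Thin spectra)}
For every large $K$ there is a smooth $K$-periodic function $w$, with $0\le w\le K^{-1/9}$ and $|w'|\le K$, with the following property. For $g\in\mathcal G$, let $\Sigma_g$ be the spectrum of $-\partial_y^2-gw$ in $L^2(\R)$. Then $\Sigma_g\cap(-\infty,4g]$ is covered by $CK$ intervals of length $K^{-4}$.
\end{lemma}

\begin{lemma}\label{l:nr}
{\bf (Non-resonance)}
Fix $n$ and $l_*$. The set of $\rho\in\cR$ whose first $n$ modes are non-resonant up to order $l_*$ is open in $\cR$. Every smooth density $\rho\ge1$ is a $C^\infty$ limit of smooth densities in this set.
\end{lemma}

For large $K$ we have $\Sigma_g\subset[-1/4,\infty)$. So the part of $\Sigma_g+\Sigma_g+\Sigma_g$ below $3g$ is covered by $CK^3$ intervals of length $3K^{-4}$. We can therefore choose $s\in[1,2]$ such that
\begin{equation}\label{gap}
\mathrm{dist}(gs,\ \Sigma_g+\Sigma_g+\Sigma_g)\ge K^{-4}\qquad\forall g\in\mathcal G .
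\end{equation}
Our crystal is $1+W$, where $W(y):=s^{-1}\big(w(y_1)+w(y_2)+w(y_3)\big)$.

\begin{lemma}\label{l:win}
{\bf (Opening sparse windows)}
Let $N$ be large and $K:=N^{\kappa/10}$. Let $\rho$ be smooth, with $1\le\rho\le\rho_+$ and $\Lip\rho\le K$. Then there is $\sigma\in C_c^\infty(\Om)$ with
$$
0\le\sigma\le CK^{-1/9},\qquad\Lip\sigma\le CKN,
$$
such that the numbers $4^iN$, $0\le i<q$, are sparse for every density $\rho'\ge1$ with $\|\rho'-\rho-\sigma\|_{L^\infty}\le K^{-6}$.
\end{lemma}

\begin{proof}
Choose powers of two $\ell_+\in(K^{-7}/2,K^{-7}]$ and $\ell_-\in[4K/N,8K/N)$. Among the closed dyadic cubes $Q\subset\Om$ with side $\ell_Q\in[\ell_-,\ell_+]$, consider the maximal ones. Since $\partial\Om$ is Lipschitz, its $\ell$-neighborhood has volume at most $C\ell$. Hence there are at most $C\ell^{-2}$ maximal cubes of side $\ell<\ell_+$, and
\begin{equation}\label{area}
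\sum_Q\ell_Q^2\le C(\ell_+^{-1}+\log N)\le CK^7 .
\end{equation}
The rest of $\Om$ is covered by dyadic cubes of side $\ell_-$ which meet $\partial\Om$. Their total volume is at most $CK/N$.

Let $x_Q$ be the center of $Q$ and put $\theta_Q:=N\sqrt{\rho(x_Q)/s}$. Let $Q'$ be the largest concentric cube whose side is a multiple of $K/\theta_Q$ and does not exceed $\ell_Q-2/N$. Its distance from $\partial Q$ is between $1/N$ and $CK/N$. Take a smooth cut-off $0\le\zeta_Q\le1$, supported in the interior of $Q$ and equal to $1$ on $Q'$, with $|\nabla\zeta_Q|\le CN$. The function
$$
\sigma(x):=\rho(x)\sum_Q\zeta_Q(x)\,W\big(\theta_Q(x-x_Q)\big)
$$
satisfies the stated bounds.

Fix $g=16^i$ and put $E_\pm:=gN^2(1\pm K^{-6})$. Since $N^{-\kappa}=K^{-10}$, the squares of the frequencies in the window at $4^iN$ lie in $(E_-,E_+]$. Let $n(E)$ be the number of eigenvalues $\mu_j^2\le E$ for the density $\rho'$. Let $n^{\rm Dir}_{Q'}$ and $n^{\rm Neu}_{Q'}$ be the Dirichlet and Neumann counting functions of $Q'$. We extend $\rho'$ by $1$ outside $\Om$ and use Dirichlet--Neumann bracketing.

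The boundary cubes and the frames $Q\setminus Q'$ are unions of rectangular boxes with all sides at least $1/N$. Such a box has at most $CN^3$ times its volume Neumann eigenvalues below $E_+$. By (\ref{area}) their total volume is at most $CK^8/N$. So
\begin{equation}\label{brack}
n(E_+)-n(E_-)\le CK^8N^2+\sum_Q\big(n^{\rm Neu}_{Q'}(E_+)-n^{\rm Dir}_{Q'}(E_-)\big).
\end{equation}

The oscillation of $\rho$ on $Q$ is at most $2K^{-6}$. Thus, in the variable $y=\theta_Q(x-x_Q)$, we have on $Q'$
$$
\theta_Q^{-2}E_\pm\rho'=gs(1+W)+O(K^{-6}).
$$
Let $\mathcal H:=\sum_{a=1}^3(-\partial_{y_a}^2-gw(y_a))$ on the rescaled cube, whose side is a multiple of $K$. Then $n^{\rm Neu}_{Q'}(E_+)$ is at most the number of Neumann eigenvalues of $\mathcal H$ below $gs+K^{-5}$. Similarly, $n^{\rm Dir}_{Q'}(E_-)$ is at least the number of its Dirichlet eigenvalues below $gs-K^{-5}$. With periodic boundary conditions the two numbers would be equal, by (\ref{gap}).

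We change the boundary conditions one variable at a time. In one dimension, such a change modifies the counting function by at most $2$. The other two variables provide at most $C(N\ell_Q)^2$ pairs of eigenvalues in the relevant range. Hence each term of the sum in (\ref{brack}) is at most $CN^2\ell_Q^2$. By (\ref{area}),
$$
n(E_+)-n(E_-)\le CK^8N^2\le N^{2+\kappa}.\qedhere
$$
\end{proof}

\noindent{\it Proof of Theorem \ref{thm1}.}
Take $\rho_+:=\sup\rho_0+2$, and let $l_*$ be the largest of the numbers $l_*(\Om,\rho_+,j)$, $j\le n$. By Lemma \ref{l:nr}, after a small smooth change of $\rho_0$, we may assume that its first $n$ modes are non-resonant up to order $l_*$. The same then holds for all uniformly close densities.

Choose $N_0$ large and put $K_k:=N_k^{\kappa/10}$, so that $K_{k+1}=K_k^M=N_k^2$. Define $\rho_{k+1}:=\rho_k+\sigma_k$, where $\sigma_k$ is given by Lemma \ref{l:win} with $N=N_k$. The construction can be continued, because $\rho_k\le\rho_+$ and
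$$
\Lip\rho_{k+1}\le K_k+CK_kN_k\le K_{k+1}.
$$
We have $\|\sigma_k\|_{L^\infty}\le CN_k^{-1/9000}$ and $\Lip\sigma_k\le N_k^2$. By interpolation, $\sum_k\|\sigma_k\|_{C^\alpha}\le CN_0^{-c}$ for $\alpha=10^{-5}$. The limit $\rho$ satisfies
$$
\|\rho-\rho_{k+1}\|_{L^\infty}\le CK_{k+1}^{-1/9}\le K_k^{-6}\qquad\forall k\ge0 .
$$
So it satisfies {\bf (S)}, and Theorem \ref{thm3} gives $(i)$ and $(ii)$. \qed

\section{Generic densities: proof of Theorem \ref{thm2}}\label{s6}

Let $\mathcal S(\rho,E,T)$ be the set of weak solutions on $[0,T]$ with bound $E$. By this we mean functions $u\in L^\infty(0,T;H^1_0)$ such that $\int\rho u_t^2+|\nabla u|^2\le E$ for almost every $t$ and
\begin{equation}\label{weak}
\frac{d^2}{dt^2}\int\rho u\psi+\int\nabla u\cdot\nabla\psi+\int u^3\psi=0\qquad\forall\psi\in C_c^\infty(\Om).
\end{equation}
Define
$$
\Theta(\rho,E,T):=\sup_{u\in\mathcal S(\rho,E,T)}\frac1T\int_0^T\|u\|_{L^2}^2\,dt,\qquad
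\mathcal U_n:=\{\rho\in\cR:\ \Theta(\rho,n,T)<1/n\text{ for some }T\}.
$$
We shall prove that $\mathcal U_n$ is open and dense.

\begin{lemma}\label{l:cpt}
{\bf (Compactness)}
Let $\rho_k,\rho\in\cR$, with $\rho_k$ bounded in $\cK$ and $\rho_k\to\rho$ in $L^1$. Then any sequence $u_k\in\mathcal S(\rho_k,E,T)$ has a subsequence which converges in $C([0,T];L^2)$ to an element of $\mathcal S(\rho,E,T)$. In particular $\Theta$ is upper semicontinuous on $\cR$, and $\mathcal U_n$ is open.
\end{lemma}

\begin{proof}
The theorems of Rellich and Ascoli give a limit $u$ in $C([0,T];L^3)$, and $u_k(t)\rightharpoonup u(t)$ in $H^1_0$. By Cauchy--Schwarz and (\ref{kato}),
$$
\Big|\int(\rho_k-\rho)u_k\psi\Big|\le C\|\rho_k-\rho\|_{L^1}^{1/2}\to0 .
$$
So (\ref{weak}) passes to the limit. Along a subsequence, $\rho_k^{-1/2}\to\rho^{-1/2}$ boundedly and almost everywhere. Therefore the weak $L^2$ limit of $\sqrt{\rho_k}\,\partial_tu_k$ is $\sqrt\rho\,u_t$. The bound $E$ follows by lower semicontinuity on each time interval.
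\end{proof}

\begin{lemma}\label{l:tit}
{\bf (No solutions with bounded time spectrum)}
Let $\rho$ be smooth, and let $u$ be a weak solution on $\R$ with some bound $E$. If the Fourier transform of $u$ in time has compact support, then $u=0$.
\end{lemma}

\begin{proof}
We use the Paley--Wiener--Schwartz theorem together with the Phragm\'en--Lindel\"of principle. A bounded function $f$ with values in a Banach space has spectrum in $[-\nu,\nu]$ if and only if it extends to an entire function with $\|f(z)\|\le\sup_\R\|f\|\,e^{\nu|\mathrm{Im}\,z|}$.

Suppose that the spectrum of $u$ lies in $[-\nu,\nu]$. Then $u$ is entire with values in $H^1_0\subset L^6$. The function $u^3$ is bounded in $L^2$ on the real axis, and its spectrum lies in $[-\nu,\nu]$ because $u^3=\Delta u-\rho u_{tt}$. Its entire extension is $u(z)^3$. Thus
$$
\|u(z)\|_{L^6}^3=\|u(z)^3\|_{L^2}\le Ce^{\nu|\mathrm{Im}\,z|},
$$
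and the spectrum of $u$ lies in $[-\nu/3,\nu/3]$. By iteration it lies in $\{0\}$, so $u$ does not depend on $t$. Then $\int|\nabla u|^2+u^4=0$.
\end{proof}

\begin{lemma}\label{l:abs}
{\bf (Absorption by resonators)}
There is $C_0=C_0(\Om)$ with the following property. Let $\rho_0\ge1$ be smooth, and let $1\le\nu_0<\nu_1$, $0<\tau<1$ and $E,T\ge1$. Let $\Phi\subset C_c^\infty(\Om)$ be a finite set of real functions with $|\varphi|\le1$. Then there is $\beta\in C_c^\infty(\Om)$, $\beta\ge0$, with
$$
\|\beta\|_\cK\le C_0\nu_0^{-2},\qquad\|\beta\|_{L^1}\le C_0\tau,
$$
such that, for all $u\in\mathcal S(\rho_0+\beta,E,T)$ and $\varphi\in\Phi$, the function $y(t):=\int u(t)\varphi$ satisfies
\begin{equation}\label{abs}
\int_{\nu_0}^{\nu_1}\Big|\int_0^Te^{-i\nu t}y(t)\,dt\Big|^2d\nu\le C_0\frac{E\nu_1}{\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the inner integral by $\hat y(\nu)$. The function $|\hat y|^2$ is Lipschitz, with a constant depending only on $E,T,\Om$. So we can fix a number $m$ of equally spaced frequencies $\sigma_1,\dots,\sigma_m\in[\nu_0,\nu_1]$ for which it suffices to prove
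\begin{equation}\label{riem}
\frac1m\sum_j|\hat y(\sigma_j)|^2\le C\frac E\tau .
\end{equation}
Below, $C$ depends only on $\Om$. The symbol $o(1)$ refers to $\ell\to0$ with all the other parameters fixed, uniformly in $u$ and $t$.

{\it The resonators.} Fix a smooth radial function $\gamma\ge0$, supported in the unit ball, with $\int\gamma=1$. Let $\zeta:=\gamma*(4\pi|x|)^{-1}$ and $b:=\gamma/\zeta$. Then $-\Delta\zeta=b\zeta$, and $\zeta=(4\pi|x|)^{-1}$ for $|x|\ge1$. Put
$$
x_{p,j}:=\ell p+\frac{j\ell}me_1\quad(p\in\Z^3,\ 1\le j\le m),\qquad h:=\frac\ell{3m},\qquad r:=\frac{\tau\ell^3}m .
$$
The closed balls $B(x_{p,j},h)$ are disjoint, and we keep those contained in $\Om$. Note that $r/h\to0$. Define
$$
\beta_j(x):=\sigma_j^{-2}\sum_pr^{-2}\,b\Big(\frac{x-x_{p,j}}r\Big),\qquad\beta:=\sum_j\beta_j .
$$
For small $\ell$,
\begin{equation}\label{mass}
\|\beta_j\|_{L^1}\le C\sigma_j^{-2}r\ell^{-3}=C\sigma_j^{-2}\tau/m .
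\end{equation}
The Newtonian potential of one bump is at most $C\nu_0^{-2}\min(1,r/|x-x_{p,j}|)$. At most one center lies within distance $h$ of a given point $x$. The other centers contribute at most $C\nu_0^{-2}m(r/h+r\ell^{-3})\le C\nu_0^{-2}$. This proves the bounds on $\beta$.

{\it The test functions.} The function $\psi(x):=\zeta(x/r)-(r/h)\zeta(x/h)$ is smooth and vanishes for $|x|\ge h$. It satisfies $|\psi|\le C\min(1,r/|x|)$. Let
$$
\psi_j:=\sum_p\varphi(x_{p,j})\,\psi(\cdot-x_{p,j}).
$$
Then $|\psi_j|\le C$ and $\|\psi_j\|_{L^2}^2\le C\ell^{-3}r^2h=o(1)$. A direct computation gives
$$
\Delta\psi_j+\sigma_j^2\beta\psi_j=\frac\tau m\varphi_j+O\Big(\frac rh\sigma_j^2\beta_j\Big),\qquad
\varphi_j:=\sum_p\varphi(x_{p,j})\frac{\ell^3}{h^3}\gamma\Big(\frac{\cdot-x_{p,j}}h\Big).
$$
As $\ell\to0$, the functions $\varphi_j$ are uniformly bounded and converge to $\varphi$ as distributions. So they converge strongly in $H^{-1}$. By (\ref{kato}) and (\ref{mass}), the integral of $u$ against the error term is $o(1)$.

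Let $\xi_j(t):=\int(\rho_0+\beta)u\psi_j$. Since $\rho_0u$ and $u^3$ are bounded in $L^2$, equation (\ref{weak}) gives
$$
\ddot\xi_j+\sigma_j^2\xi_j=\frac\tau m\,y+o(1).
$$
Setting $z_j:=\dot\xi_j+i\sigma_j\xi_j$ and integrating, we get
\begin{equation}\label{osc}
\frac\tau m\hat y(\sigma_j)=e^{-i\sigma_jT}z_j(T)-z_j(0)+o(1).
\end{equation}

{\it The energy bound.} We have $z_j=\int\beta_j(u_t+i\sigma_ju)\psi_j+o(1)$. By Cauchy--Schwarz, (\ref{mass}) and (\ref{kato}),
$$
\sum_j|z_j|^2\le C\frac\tau m\int\beta(u_t^2+u^2)+o(1)\le C\frac{\tau E}m+o(1).
$$
This holds for almost every $t$, hence for every $t$ by continuity of $z_j$. Together with (\ref{osc}) it gives (\ref{riem}) for small $\ell$.
\end{proof}

\begin{proposition}
The set $\mathcal U_n$ is dense in $\cR$.
\end{proposition}

\begin{proof}
Let $\rho_0\ge1$ be smooth and let $\eta>0$. Fix $\nu_0\ge1$ with $C_0\nu_0^{-2}<\eta$. Fix real functions $\varphi^1,\varphi^2,\dots\in C_c^\infty(\Om)$, bounded by $1$, whose span is dense in $L^2$. For each integer $k>\nu_0$ apply Lemma \ref{l:abs} with
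$$
\nu_1=k,\qquad\tau=1/k,\qquad T=k^3,\qquad E=n,\qquad\Phi=\{\varphi^1,\dots,\varphi^k\}.
$$
We obtain densities $\rho_k$ with $\|\rho_k-\rho_0\|_\cK<\eta$ and $\rho_k\to\rho_0$ in $L^1$. We claim that one of them belongs to $\mathcal U_n$.

If not, there are $u_k\in\mathcal S(\rho_k,n,k^3)$ for which the mean of $\|u_k\|_{L^2}^2$ over $[0,k^3]$ is at least $1/(2n)$. Since $\|u_k(t)\|_{L^2}^2\le Cn$, the set
$$
Z_k:=\{t\in[k,k^3-k]:\ \|u_k(t)\|_{L^2}^2\ge1/(4n)\}
$$
has measure at least $c_nk^3$ for large $k$, with $c_n>0$.

Let $\mathcal X$ be the space of Schwartz functions whose Fourier transform has compact support in $\{|\nu|>\nu_0\}$. Choose a sequence $(\chi^a)$ which is dense in $\mathcal X$ for the $L^1$ norm. Put $y_k^b:=1_{[0,k^3]}\int u_k\varphi^b$. These functions are real, so (\ref{abs}) also holds for negative frequencies. For fixed $a,b$ and large $k$, Plancherel's theorem gives
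$$
\int_\R|\chi^a*y_k^b|^2\,dt\le C(a,n)\,k^2=o(k^3).
$$
By Chebyshev's inequality and a diagonal choice, there are $t_k\in Z_k$ such that $(\chi^a*y_k^b)(t_k)\to0$ for all $a,b$.

By Lemma \ref{l:cpt}, a subsequence of $u_k(t_k+\cdot)$ converges locally uniformly in $L^2$ to a weak solution $u$ on $\R$, with density $\rho_0$ and bound $n$. We have $u(0)\ne0$. By dominated convergence and density, $(\chi*u)(0)=0$ for all $\chi\in\mathcal X$. As $\mathcal X$ is invariant under translations, the time spectrum of $u$ lies in $[-\nu_0,\nu_0]$. This contradicts Lemma \ref{l:tit}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm2}.}
By Baire's theorem and Lemma \ref{l:nr}, the densities in $\bigcap_n\mathcal U_n$ all of whose modes are non-resonant form a dense $G_\delta$ set. Let $\rho$ be one of them. Let $u$ be a finite energy solution, and take $n\ge2\mathcal E$. Divide $[0,\infty)$ into intervals of a length $T$ for which $\Theta(\rho,n,T)<1/n$. This shows that the upper time average of $\|u\|_{L^2}^2$ is at most $1/n$. Letting $n\to\infty$ we get the first limit in $(i)$.

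Since $\rho\phi_j\in H^{-1}$ and $L^2$ is dense in $H^{-1}$, for every $\eta>0$ we have $|y_j|\le\eta\|\nabla u\|_{L^2}+C_\eta\|u\|_{L^2}$. So $y_j^2$ has zero time average. The functions $y_j$, $\dot y_j$ and $\ddot y_j$ are bounded, so an integration by parts shows that $\dot y_j^2$ has zero average too. The same is true of $\int u^4\le\|u\|_{L^2}\|u\|_{L^6}^3$. Because $\mathcal E=\sum_j\mathcal E_j+\frac14\int u^4$, this proves the second limit in $(i)$.

On a relatively compact orbit, $\sum_{j>n}\mathcal E_j\to0$ uniformly in $t$ as $n\to\infty$. By $(i)$ this forces $\mathcal E=0$. Also by $(i)$, the lower time average of $\sum_j\mu_j^{2s}\mathcal E_j$ is at least $\mu_{n+1}^{2s}\mathcal E$ for every $n$. This proves $(ii)$.

Finally let $\mathfrak m$ be an invariant probability measure. The integral of $\min(1,\mathcal E_j)$ equals the integral of its time averages, which tends to $0$ by dominated convergence. So $\mathcal E_j=0$ almost everywhere for all $j$, which is $(iii)$. \qed

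\section{Appendix}

\noindent{\bf Proof of Lemma \ref{l:1d}.}
Put $\vartheta:=K^{-1/9}$. We use the transfer matrices of
$$
-\psi''-gw\psi=E\psi,\qquad g\in\mathcal G,\quad E\in[-1,4g].
$$
For given $(g,E)$ we first build a {\it cell}. This is an interval of length at most $C\vartheta^{-1/2}$ carrying a step function $0\le w\le\vartheta$, with two properties. The transfer matrix across the cell has trace of modulus at least $2+c\vartheta^2$. The transfer matrices between any two points of the cell have norm at most $C/\vartheta$.

If $E\le-\vartheta/4$, take $w=0$ on an interval of length one. The trace is $2\cosh\sqrt{-E}\ge2+\vartheta/4$.

If $E>-\vartheta/4$, put $k_1^2:=E+g\vartheta/2\ge\vartheta/4$ and $k_2^2:=E+g\vartheta$. Take $w=\vartheta/2$ on an interval of length $\pi/(2k_1)$, followed by $w=\vartheta$ on an interval of length $\pi/(2k_2)$. This is the classical quarter-wave pair. The trace is $-(k_1/k_2+k_2/k_1)$, and $k_2^2/k_1^2\ge1+\vartheta/10$. Within each of the two intervals the transfer matrices have norm at most $C\vartheta^{-1/2}$.

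By Duhamel's formula, a change of $E+gw$ of size $O(\vartheta^5)$ in $L^1$ of the cell changes the trace by $O(\vartheta^3)$. We may therefore smooth the steps on the scale $\vartheta^4$, so that $w$ has compact support in the open cell and $|w'|\le C\vartheta^{-3}\le K$. We may also move $E$ by $\vartheta^6$. The trace still has modulus at least $2+c\vartheta^2$, so the spectral radius is at least $1+c\vartheta$. Repeating the cell $\lceil\vartheta^{-2}\rceil$ times gives a transfer matrix of norm at least $e^{c/\vartheta}$.

Do this for each $g$ and each $E$ in a grid of mesh $\vartheta^6$, and put all these blocks one after the other. The total length is at most $C\vartheta^{-17/2}\le K$. Extend $w$ by zero up to length $K$, and then periodically. For every $g\in\mathcal G$ and $E\in[-1,4g]$, some transfer matrix now has norm at least $e^{c/\vartheta}$.

Let such an $E$ be interior to a spectral band. Let $\psi$ be a Floquet solution, with $\psi(y+K)=e^{i\theta}\psi(y)$ and $|\mathrm{Im}(\bar\psi\psi')|=1$. The standard formula for the group velocity reads
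$$
|d\theta/dE|=\tfrac12\int_0^K|\psi|^2 .
$$
The fundamental matrix formed by $\mathrm{Re}\,\psi$ and $\mathrm{Im}\,\psi$ has determinant $\pm1$. So every transfer matrix has norm at most
$$
\sup(|\psi|^2+|\psi'|^2)\le C\int_0^K|\psi|^2,
$$
where we used the equation and the periodicity of $|\psi|$. Hence $|d\theta/dE|\ge ce^{c/\vartheta}$. On each band $\theta$ is monotone and varies by $\pi$. So the part of a band in $[-1,4g]$ has length at most $Ce^{-c/\vartheta}\le K^{-4}$. There is no spectrum below $-1$, and at most $CK$ bands meet $[-1,4g]$. \qed
\\[3mm]
\noindent{\bf Proof of Lemma \ref{l:nr}.}
The numbers $\mu_k^{-2}$ are the eigenvalues of the compact form $\int\rho v^2$ on $H^1_0$. By (\ref{kato}) they are $1$-Lipschitz functions of $\rho\in\cK$. Locally only finitely many of them are involved in the condition, so the condition is open.

For density, we may assume that $\rho$ is smooth and $\rho>1$. It is enough to remove the finitely many coincidences one at a time. Consider the densities $\rho+\tau\sigma$ with $\sigma\in C_c^\infty(\Om)$. If an eigenvalue has orthonormal eigenfunctions $\phi_a$, the derivatives at $\tau=0$ of its branches $\log\mu^2$ are the eigenvalues of the matrix $-\int\sigma\phi_a\phi_b$.

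For $a\ne b$, the functions $\phi_a\phi_b$ and $\phi_a^2-\phi_b^2$ cannot both vanish identically. So, if the eigenvalue is multiple, the matrix is not scalar for some $\sigma$, and the multiplicity drops. After finitely many steps all the relevant eigenvalues are simple.

Suppose then that $l\mu_j=\mu_k$ with $l\ge2$. The ratio $\mu_k/\mu_j$ has nonzero derivative for some $\sigma$, unless $\phi_j^2=\phi_k^2$. In that case $\phi_k=\pm\phi_j\ne0$ on some ball, and the eigenvalue equations give $\mu_j=\mu_k$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AS} M. Aizenman, B. Simon, {\it Brownian motion and Harnack inequality for Schr\"odinger operators}, Comm. Pure Appl. Math. 35, 209--273, 1982.

\bibitem{Av} A. Avila, {\it On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators}, Comm. Math. Phys. 288, 907--918, 2009.

\bibitem{Ba} P. Baldi, {\it Periodic solutions of forced Kirchhoff equations}, Ann. Sc. Norm. Super. Pisa (5) 8, 117--141, 2009.

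\bibitem{BaB} P. Baldi, M. Berti, {\it Forced vibrations of a nonhomogeneous string}, SIAM J. Math. Anal. 40, 382--412, 2008.

\bibitem{BB} M. Berti, P. Bolle, {\it Cantor families of periodic solutions for completely resonant nonlinear wave equations}, Duke Math. J. 134, 359--419, 2006.

\bibitem{BB2} M. Berti, P. Bolle, {\it Sobolev periodic solutions of nonlinear wave equations in higher spatial dimensions}, Arch. Ration. Mech. Anal. 195, 609--642, 2010.

\bibitem{BBP} M. Berti, P. Bolle, M. Procesi, {\it An abstract Nash--Moser theorem with parameters and applications to PDEs}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27, 377--399, 2010.

\bibitem{BP} M. Berti, M. Procesi, {\it Nonlinear wave and Schr\"odinger equations on compact Lie groups and homogeneous spaces}, Duke Math. J. 159, 479--538, 2011.

\bibitem{Bo} J. Bourgain, {\it Construction of periodic solutions of nonlinear wave equations in higher dimension}, Geom. Funct. Anal. 5, 629--639, 1995.

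\bibitem{CM} D. Cioranescu, F. Murat, {\it Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, vol. II, Pitman, 98--138, 1982.

\bibitem{CKW} S. Coriasco, P. Kleinhenz, J. Wunsch, {\it Hypoellipticity on time-periodic space-times}, arXiv:2609.01774.

\bibitem{CW} W. Craig, C. E. Wayne, {\it Newton's method and periodic solutions of nonlinear wave equations}, Comm. Pure Appl. Math. 46, 1409--1498, 1993.

\bibitem{DFG} D. Damanik, J. Fillman, A. Gorodetski, {\it Multidimensional almost-periodic Schr\"odinger operators with Cantor spectrum}, Ann. Henri Poincar\'e 20, 1393--1402, 2019.

\bibitem{DFL} D. Damanik, J. Fillman, M. Lukic, {\it Limit-periodic continuum Schr\"odinger operators with zero measure Cantor spectrum}, J. Spectr. Theory 7, 1101--1118, 2017.

\bibitem{FiS} A. Figotin, J. Schenker, {\it Spectral theory of time dispersive and dissipative systems}, J. Stat. Phys. 118, 199--263, 2005.

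\bibitem{FS} J. Fr\"ohlich, T. Spencer, {\it Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys. 88, 151--184, 1983.

\bibitem{Ha} A. Haraux, {\it Some simple problems for the next generations}, arXiv:1512.06540.

\bibitem{KK} A. I. Komech, A. A. Komech, {\it Global attractor for a nonlinear oscillator coupled to the Klein--Gordon field}, Arch. Ration. Mech. Anal. 185, 105--142, 2007.

\bibitem{Ku} S. Kuksin, {\it Hamiltonian perturbations of infinite-dimensional linear systems with an imaginary spectrum}, Funct. Anal. Appl. 21, 192--205, 1987.

\bibitem{Mo} J. Moser, {\it Periodic orbits near an equilibrium and a theorem by Alan Weinstein}, Comm. Pure Appl. Math. 29, 727--747, 1976.

\bibitem{Si} I. M. Sigal, {\it Non-linear wave and Schr\"odinger equations I. Instability of periodic and quasiperiodic solutions}, Comm. Math. Phys. 153, 297--320, 1993.

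\bibitem{Sim} B. Simon, {\it Operators with singular continuous spectrum I. General operators}, Ann. of Math. 141, 131--145, 1995.

\bibitem{SW} A. Soffer, M. I. Weinstein, {\it Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations}, Invent. Math. 136, 9--74, 1999.

\bibitem{Wa} C. E. Wayne, {\it Periodic and quasi-periodic solutions of nonlinear wave equations via KAM theory}, Comm. Math. Phys. 127, 479--528, 1990.

\bibitem{We} A. Weinstein, {\it Normal modes for nonlinear Hamiltonian systems}, Invent. Math. 20, 47--57, 1973.

\end{thebibliography}
\end{document}
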